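\documentclass[10pt, a4paper]{amsart}
\usepackage[hmargin=20mm, vmargin=20mm, includefoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{step}{Step}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\st}{st}

\begin{document}

\title{A short proof that finitely presented subgroups of systolic groups are systolic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Simplicial non-positive curvature, systolic group, finitely presented subgroup}
\subjclass[2020]{20F65, 20F67}

\begin{abstract}
Zadnik and, independently, Hanlon and Mart\'inez-Pedroza showed that systolicity passes to finitely presented subgroups. We give a one-page proof from the definition, using simplicial approximation and a single rule for adding edges.
\end{abstract}

\maketitle

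\section{Introduction}

By a criterion of Gromov, non-positive curvature of a cube complex is a combinatorial property of its links, see \cite[Theorem~II.5.20]{BH}. A combinatorial curvature condition for simplicial complexes was found by Haglund \cite{H} and by Januszkiewicz and \'Swi\k{a}tkowski \cite{JS}. The same complexes had appeared under the name \emph{bridged} in the work of Chepoi \cite{C}.

\begin{defn}
A \emph{loop} in a simplicial complex is an embedded cycle in its one-skeleton, and a \emph{diagonal} of a loop is an edge between two of its non-consecutive vertices. The complex is \emph{flag} if its simplices are exactly the finite sets of pairwise adjacent vertices. It is \emph{$m$-large} if all its loops of lengths $4,\dots,m-1$ have diagonals. For $m\geq 6$, an \emph{$m$-systolic} complex is one that is flag, simply connected and $m$-large. A group is \emph{$m$-systolic} if it has a proper cocompact simplicial action on such a complex. \emph{Systolic} means $6$-systolic.
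\end{defn}

This is the definition used in \cite{Z}. It agrees with the usual one in terms of links by \cite[Fact~1.2(4) and Corollary~1.6]{JS}. We give a new proof of the following result.

\begin{thm}[\cite{Z,HP}]\label{main}
If $G$ is a systolic group and $H\leq G$ is finitely presented, then $H$ is systolic.
\end{thm}

The torsion-free case is due to Wise \cite[\S5]{W}, who used towers. We know of two proofs that allow torsion. Hanlon and Mart\'inez-Pedroza \cite{HP} develop a theory of equivariant towers, in which actions are lifted to successive covers and the process is shown to terminate. Their result is more general: it covers every class of complexes closed under covers and full subcomplexes. Zadnik \cite{Z} glues translates of a large ball into a simply connected $H$-complex. This takes most of his paper, and it requires an analysis of the self-intersections of the image of a Cayley graph, as well as the convexity of balls in systolic complexes. He then passes to a maximal extension by Zorn's lemma, and excludes short loops without diagonals in three cases.

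We borrow one idea from each proof. As in \cite{HP}, we start from a simply connected cocompact $H$-complex that maps equivariantly to the given systolic complex. As in \cite[Step~4]{Z}, we keep its vertices and add diagonals; our Steps~\ref{sc} and~\ref{geometric} are the arguments given there. The simplification comes from two observations. First, adding diagonals needs no control over the map, which may collapse edges and identify distant vertices. So the universal cover of a presentation complex will do, and torsion plays no role. Second, the diagonals can be prescribed by one invariant rule, with no maximal object and no cases. We use no towers and no theorem about systolic complexes.

\subsection{Notation and outline}

Fix a systolic complex $X$ with a proper cocompact action of $G$, and a finitely presented subgroup $H\leq G$. The vertex stabilizers are finite and there are finitely many $G$-orbits of simplices, so $X$ is locally finite. We write $\st(v)$ for the open star of a vertex $v$. Recall that vertices span a simplex if and only if their open stars have a common point. Distances between vertices are measured in the one-skeleton. Simplicial maps are allowed to collapse simplices.

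We first map the universal cover $K$ of a presentation complex of $H$ to $X$, simplicially and equivariantly. Then we repeatedly join vertices at distance two whose images are equal or adjacent. The resulting flag complex $Y$ is systolic, and $H$ acts on it properly and cocompactly.

\section{Proof of the theorem}

The first step is the classical simplicial approximation argument (compare \cite[\S2.C]{Ha}), carried out one orbit at a time.

\begin{step}\label{start}
There are a simply connected simplicial complex $K$ with a free cocompact simplicial $H$-action and an $H$-equivariant simplicial map $f\colon K\to X$.
\end{step}

\begin{proof}
Triangulate a finite presentation complex of $H$ and let $K$ be its universal cover. The deck action of $H$ is free and cocompact; in particular, simplices have trivial stabilizers. Hence we can build a continuous equivariant map $F\colon K\to X$ skeleton by skeleton, defining it on one simplex of each orbit and translating. The extensions over edges and triangles exist because $X$ is connected and simply connected.

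The sets $F^{-1}(\st(x))$, for $x$ a vertex of $X$, form an $H$-invariant open cover of $K$. Since $K/H$ is compact, this cover has a Lebesgue number in the standard piecewise Euclidean metric. So after subdividing $K$ barycentrically enough times, we can find for each vertex $v$ of $K$ a vertex $f(v)$ of $X$ with
\[
F(\st(v))\subseteq\st(f(v)).
\]
Make this choice for one vertex $v$ of each orbit and put $f(hv)=hf(v)$. This is well defined because the action is free, and the inclusion then holds at all vertices because $F$ is equivariant. If the open stars of some vertices have a common point, so do the open stars of their images. Thus $f$ is simplicial.
\end{proof}

Let $V$ be the vertex set of $K$. Call $u,v\in V$ \emph{close} if $f(u)$ and $f(v)$ are equal or adjacent. Let $\Gamma_0$ be the one-skeleton of $K$, and define graphs $\Gamma_0\subseteq\Gamma_1\subseteq\cdots$ on $V$ by the following rule:
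\begin{center}
\emph{$\Gamma_{n+1}$ is obtained from $\Gamma_n$ by joining every two close vertices that are at distance two in $\Gamma_n$.}
\end{center}
Let $Y$ be the flag complex with one-skeleton $\bigcup_n\Gamma_n$. It contains $K$. Closeness is $H$-invariant, hence so is each $\Gamma_n$, and $H$ acts on $Y$. Since $f$ is simplicial on $K$ and any two edges of $Y$ lie in a common $\Gamma_n$, the rule gives the following.

\begin{fact}\label{rule}
Vertices at distance one in $Y$ are close. Vertices at distance two in $Y$ are not close.\hfill\qed
\end{fact}

\begin{step}\label{sc}
The complex $Y$ is simply connected.
\end{step}

\begin{proof}
It is connected because $K$ is. Each edge of $\Gamma_{n+1}$ not in $\Gamma_n$ forms a triangle of $Y$ with two edges of $\Gamma_n$. So every closed edge path in $\Gamma_{n+1}$ is homotopic in $Y$ to one in $\Gamma_n$, and by induction to one in $\Gamma_0$, which contracts in $K\subseteq Y$. Every closed edge path of $Y$ lies in some $\Gamma_n$.
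\end{proof}

\begin{step}\label{geometric}
The action of $H$ on $Y$ is proper and cocompact.
\end{step}

\begin{proof}
Fix $u,v\in V$. If $hv$ is adjacent to $u$, then by Fact~\ref{rule} the vertex $hf(v)$ is one of the finitely many vertices of $X$ equal or adjacent to $f(u)$. As $f(v)$ has finite stabilizer, this leaves finitely many $h\in H$. Since $V$ consists of finitely many orbits, $Y$ is locally finite. A simplicial action on a locally finite complex that is free on vertices and has finitely many vertex orbits is proper and cocompact.
\end{proof}

\begin{step}\label{large}
The complex $Y$ is $6$-large.
\end{step}

\begin{proof}
Suppose that $\alpha$ is a loop in $Y$ of length four or five with no diagonal. Any two non-consecutive vertices of $\alpha$ are then at distance two in $Y$. By Fact~\ref{rule},
\begin{equation}\label{star}
\text{two distinct vertices of $\alpha$ are close if and only if they are consecutive.}\tag{$*$}
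\end{equation}
So non-consecutive vertices have distinct, non-adjacent images under $f$. Consecutive vertices $u,v$ also have distinct images, since the other neighbor of $v$ on $\alpha$ is close to $v$ but not to $u$. Hence $f(\alpha)$ is a loop in $X$ of the same length with no diagonal, a contradiction.
\end{proof}

By Steps~\ref{sc} and~\ref{large} the flag complex $Y$ is systolic, and by Step~\ref{geometric} so is the group $H$. This proves Theorem~\ref{main}.\qed

\begin{remark}
If $X$ is $m$-systolic, then so is the same complex $Y$, which recovers the version of Theorem~\ref{main} for $m$-systolic groups proved in \cite{HP}. Indeed, let $Z$ be the graph on $V$ in which all pairs of distinct close vertices are joined. A loop of length at least four in $Z$ with no diagonal satisfies \eqref{star}, so the argument of Step~\ref{large} shows that $Z$ is $m$-large. Now let $\alpha$ be a loop in $Y$ of length between $4$ and $m-1$. Among its diagonals in $Z$, choose one, $uv$, that cuts off an arc of $\alpha$ of least length. This arc and $uv$ form a loop in $Z$ of length less than $m$ with no diagonal, hence a triangle. So $u$ and $v$ are close and have a common neighbor in $Y$. By Fact~\ref{rule}, $uv$ is an edge of $Y$.
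\end{remark}

\begin{remark}
The proof uses only that $X$ is a locally finite systolic complex on which $H$ acts with finite vertex stabilizers. Finite presentability is needed only for the cocompactness of $K$, and it cannot be weakened to finite generation. As noted in \cite{Z}, the group $F_2\times F_2$ is systolic \cite{EP} and has a finitely generated subgroup with no finite presentation, whereas systolic groups are finitely presented.
\end{remark}

\end{document}
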